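\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Which Graphical Cakes Can Be Divided Without Envy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graphical cake is a divisible resource spread over the edges of a graph. An interval can always be divided among $n$ agents into connected pieces without envy, but a graph cannot. We identify a parameter that governs this phenomenon: the least number $\tau$ of edges crossing a partition of the vertices into four sets, each with an odd number of outgoing edges. If $\tau\le n+1$, even proportionality can fail. If $\tau\ge 18n^2+36$, the whole cake has a connected envy-free allocation for all additive valuations. In terms of edge-connectivity, $O(n\log^2 n)$ suffices and $\Omega(n)$ is needed. For an arbitrary graph, we find a connected allocation with envy ratio at most $3$ and additive envy at most $1/3$, the latter bound being optimal. With $O(1/\epsilon^2)$ connected pieces per agent, the ratio drops to $1+\epsilon$, whatever the graph and the number of agents. For chores, no constant ratio is attainable with connected pieces.
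\end{abstract}

\section{Introduction}

Cake cutting asks how a divisible resource should be shared among agents who value its parts differently. One of its central results is the theorem of Stromquist \cite{Stromquist}: if the cake is an interval, then every agent can be given a single subinterval so that nobody prefers another agent's share. Such an allocation is called \emph{envy-free}. It is also \emph{proportional}, meaning that each of the $n$ agents receives at least $1/n$ of her value for the cake.

How much does this theorem depend on the shape of the cake? Bei and Suksompong \cite{BS} proposed modeling the cake by the edges of a graph, as is natural for a road network. They showed that connected proportional allocations may then fail to exist, and that each agent can still be given a $1/(2n-1)$ share. For two agents, they determined the graphs on which proportionality, or equivalently envy-freeness, is guaranteed: those that become bridgeless when one edge is added. They asked for envy-freeness guarantees, exact or approximate, when there are more agents.

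A graph with an Euler trail can be unrolled into an interval, so it poses no difficulty. Any other graph has at least four vertices of odd degree. We show that what matters is how cheaply this parity defect can be exposed by cutting edges. If few edges suffice, envy may be unavoidable. If many are needed, it can always be avoided, however many vertices of odd degree there are.

\subsection{Our Results}

Valuations are additive, and pieces may share finitely many points, as in \cite{BS}. We always allocate the entire cake. The model is given in Section~\ref{sec:prelim}.

Section~\ref{sec:exact} contains our main result. Call a set of vertices \emph{odd} if an odd number of edges leave it, and let $\tau(G)$ be the least number of edges crossing a partition of the vertices into four odd sets. We prove that $G$ guarantees a connected envy-free allocation for $n$ agents if $\tau(G)\ge 18n^2+36$, and that it does not if $\tau(G)\le n+1$. Hence, for every graph, the smallest number of agents for which envy can be unavoidable lies between $\Omega(\sqrt{\tau(G)})$ and $\tau(G)-1$. This extends the two-agent classification of \cite{BS} to any number of agents, although with a quadratic gap that we do not close. Our bounds are sharper in terms of edge-connectivity: the amount needed is $\Theta(n)$ for proportionality, and between $\Omega(n)$ and $O(n\log^2 n)$ for envy-freeness.

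In Section~\ref{sec:approx}, we consider arbitrary graphs. We give a protocol whose output is connected, has envy ratio at most $3$, and has additive envy at most $1/3$. The additive bound is optimal, while the best possible ratio lies between $2$ and $3$. We then show that the ratio $1+\epsilon$ can be reached with $O(\min\{1/\epsilon^2,\log(n/\epsilon)\})$ connected pieces per agent.

In Section~\ref{sec:chores}, we show that chores behave differently. On a star with three edges, every connected allocation may have envy ratio at least $\sqrt{n-1}$.

\subsection{Further Related Work}

The closest work is that of Yuen and Suksompong \cite{YS}. They obtained additive envy $1/2$ on arbitrary graphs, envy ratio $3+\epsilon$ on stars, and envy ratio $2+\epsilon$ for identical valuations, and observed that no ratio below $2$ can be guaranteed. Their results give no constant ratio for general graphs and valuations. They also related the interval cake to allocations with several pieces, where the number of pieces depends on the graph. Deligkas et al.\ \cite{DEGHO} studied the complexity of deciding whether a given instance has an envy-free allocation.

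When vertices cannot be shared, Igarashi and Zwicker \cite{IZ} showed that exactly six shapes guarantee envy-freeness for every number of agents, and found further shapes that do so for three agents. Their obstructions count the components left by deleting points; Theorem~\ref{thm:negative} is a parity analogue. Maximin shares in that model are studied in \cite{ESS,BHS}, and a counterpart with indivisible items in \cite{Bilo,BCTZ}.

Several of our tools come from graph theory. Repairing parities inside a spare spanning tree is the idea behind Jaeger's theorem on spanning Eulerian subgraphs \cite{Jaeger}. Contracting a minimal set with a small boundary and splitting off its other vertices follows work on packing Steiner forests \cite{CS,Lau}. Odd cuts are also the obstruction in the theorem of Knappe and Pitz on closed trails through prescribed edges \cite{KP}. Finally, the use of Nash welfare to limit envy appears in \cite{ABKR,CKMPSW}; we add a charge for each connected piece.

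\section{Preliminaries}
\label{sec:prelim}

There are $n\ge2$ agents and a finite connected graph $G=(V,E)$, possibly with parallel edges. Each edge is a copy of a closed interval. A \emph{piece} is a finite union of closed subintervals of edges, and two pieces are \emph{disjoint} if they share only finitely many points. Agent $i$ has a valuation $f_i$, which is an atomless measure with $f_i(G)=1$.

An \emph{allocation} is a list $(A_1,\dots,A_n)$ of disjoint pieces that cover $G$. It is \emph{connected} if every $A_i$ is connected. It has \emph{envy ratio} at most $\alpha$ if $f_i(A_j)\le\alpha f_i(A_i)$ for all $i,j$, and \emph{additive envy} at most $\beta$ if $f_i(A_j)\le f_i(A_i)+\beta$ for all $i,j$. Envy-freeness is the case $\alpha=1$, and it implies $f_i(A_i)\ge1/n$.

For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. The set $X$ and the cut $\delta(X)$ are \emph{odd} if $d(X)$ is odd. This happens exactly when $X$ contains an odd number of vertices of odd degree. A \emph{trail} is a walk that repeats no edge.

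We use the following known results.
\begin{description}
\item[Interval cakes \cite{Stromquist}.] If $G$ is a single edge, a connected envy-free allocation exists.
\item[Extraction {\cite[Section 3.1]{BS}}.] Let $f$ be a finite atomless measure, $P$ a connected piece, and $0<2\alpha<f(P)$. Then $P$ can be divided into two connected pieces, the first of which has value in $[\alpha,2\alpha]$.
\item[Edge orderings {\cite[Section 4.1]{BS}}.] Suppose that a connected graph becomes bridgeless when some edge is added. Then its edges can be ordered and oriented so that the tail of each edge but the first lies on an earlier edge, and the head of each edge but the last lies on a later edge.
\item[Tree packing \cite{NW,Tutte}.] A graph has $k$ edge-disjoint spanning trees if every partition of its vertices into $p$ parts is crossed by at least $k(p-1)$ edges. In particular, this holds for $2k$-edge-connected graphs.
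\item[Splitting off \cite{Mader}.] Let $v$ be a vertex of even degree in a connected bridgeless graph. The edges at $v$ can be paired so that deleting $v$ and replacing each pair $av,vb$ by an edge $ab$ preserves the maximum number of edge-disjoint paths between any two other vertices.
\item[Cut trees \cite{GH}.] There is a tree $\Gamma$ on $V$ such that, for every edge $uv$ of $\Gamma$, the two components of $\Gamma-uv$ form a minimum cut of $G$ between $u$ and $v$.
\end{description}
We also use an elementary fact: in a tree, any set of an even number of vertices is the set of odd-degree vertices of some subgraph. To see this, pair up the vertices and add the connecting paths modulo $2$.

\section{Graph-Specific Guarantees}
\label{sec:exact}

In this section, we relate exact envy-freeness to the following parameter.

\begin{definition}
Let $\tau(G)$ be the minimum number of edges joining different parts in a partition of $V$ into four odd sets. If there is no such partition, let $\tau(G)=\infty$.
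\end{definition}

We have $\tau(G)=\infty$ exactly when $G$ has at most two vertices of odd degree, that is, when it has an Euler trail. At the other extreme, $\tau(G)=3$ exactly when $G$ has three bridges that lie on no common path. This is the obstruction found for two agents in \cite{BS}.

\subsection{A Parity Obstruction}

\begin{theorem}
\label{thm:negative}
If $\tau(G)\le n+1$, there are identical valuations for which no connected allocation is proportional. In particular, none is envy-free.
\end{theorem}

\begin{proof}
Write $\tau=\tau(G)$. Let $V_1,\dots,V_4$ be a partition into odd sets crossed by a set $F$ of $\tau$ edges. We scale the common valuation to have total $n$. Give $\tau-1$ edges of $F$ the value $1-1/\tau$ each. Give the remaining edge $e^*$ of $F$ the value $n-\tau+2-1/\tau$, which is positive. Values are uniform within edges, and edges outside $F$ are worthless.

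Suppose that every agent receives a connected piece of value at least $1$. A piece that draws all of its value from one edge must draw it from $e^*$. There are at most $n-\tau+1$ such pieces.

Any other piece has positive length in two edges of $F$. Being connected, it passes from one edge of $F$ to another through some $V_j$. It therefore contains a segment at the $V_j$-end of each of two edges of $\delta(V_j)$. Each end of an edge can be used in this way by only one piece, so the number of these pieces is at most
\[
\sum_{j=1}^4\frac{d(V_j)-1}{2}=\tau-2 .
\]
This gives at most $n-1$ pieces in total, a contradiction.
\end{proof}

Our main theorem says that, up to the size of the bound, there is no other obstruction.

\begin{theorem}
\label{thm:main}
If $\tau(G)\ge18n^2+36$, then for all valuations there is a connected envy-free allocation.
\end{theorem}

We will gather the parity defects into bridgeless subgraphs that are too cheap to contain anyone's share. The rest of the graph will form a trail, and the whole cake can then be treated as an interval.

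\subsection{From Graphs to Intervals}

A \emph{knot} is a connected bridgeless subgraph with at least one edge.

\begin{lemma}
\label{lem:unroll}
Suppose that the edges of $G$ are partitioned into a trail $R$ and some knots, each containing a vertex of $R$. Then the edges can be laid end to end to form an interval so that each knot occupies a subinterval, and every subinterval not contained in that of a knot is a connected piece of $G$.
\end{lemma}

\begin{proof}
Let $K$ be a knot containing a vertex $v$ of $R$. Attach two new pendant edges to $K$ at $v$. Joining their leaves would make the graph bridgeless, so it has an edge ordering as in Section~\ref{sec:prelim}. A leaf lies on only one edge, so the pendant edges come first and last. Delete them. Now the tail of each edge of $K$ is $v$ or lies on an earlier edge, and its head is $v$ or lies on a later edge. Thus, when $K$ is laid out in this order, every initial segment and every final segment is connected and contains $v$.

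Lay out $R$ in its own order, and insert each knot at a visit to its vertex $v$. Consider a subinterval not contained in a single knot. It consists of a contiguous portion of $R$, possibly a single vertex, together with initial or final segments of knots inserted on that portion. This union is connected.
\end{proof}

Next, we replace the condition on four odd sets by a condition on single cuts.

\begin{lemma}
\label{lem:oneedge}
If $\tau(G)\ge3k$, then by adding at most one edge to $G$ we can obtain a graph in which every odd cut has at least $k$ edges.
\end{lemma}

\begin{proof}
Take a cut tree of $G$ and contract each tree edge whose cut has size at least $k$. Call the nodes of the resulting tree \emph{classes}. A cut of size less than $k$ cannot separate the ends of a contracted edge, so each of its sides is a union of classes.

Let $J$ be the set of remaining tree edges whose cuts are odd. A class is an odd set exactly when it has odd degree in $J$. Deleting any three remaining tree edges partitions $V$ into four sets crossed by fewer than $3k$ edges, so these sets cannot all be odd.

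It follows that no class has degree at least $3$ in $J$, since deleting three edges of $J$ at that class would leave four odd sets. Moreover, $J$ is connected. Otherwise, take edges $e_1,e_2$ in different components of $J$ and an edge $e\notin J$ on the tree path between them. Deleting $e_1,e,e_2$ leaves sets $V_1,\dots,V_4$ in a row, where $V_1$ and $V_4$ are odd and $V_1\cup V_2$ is not. Again all four would be odd.

Hence $J$ is empty or a path, and there are zero or two odd classes. In the latter case, add an edge between them. Every union of classes now has an even cut, which proves the lemma.
\end{proof}

\subsection{Finding Cheap Knots}

The next lemma is the core of the proof. Its graph may have small even cuts nested to any depth. A knot may have to pass through such cuts, and removing it must not disconnect the remaining edges.

\begin{lemma}
\label{lem:knots}
Let $m\ge2$, and let $H$ be a connected graph in which every odd cut has at least $6m$ edges. Fix an edge $e_0$ and nonnegative edge weights with total $W$. Then the edges of $H$ can be partitioned into a closed trail containing $e_0$ and some knots, where each knot meets the trail and has weight at most $W/(m-1)$.
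\end{lemma}

\begin{proof}
\emph{Step 1: Contracting regions.}
Let $H_0=H$. If $H_{t-1}$ has a vertex of odd degree, choose an inclusion-minimal set $X_t$ of its vertices that contains such a vertex and satisfies $d(X_t)<6m$. The whole vertex set satisfies these conditions, so $X_t$ exists. Contract $X_t$ to a vertex $x_t$, deleting the edges inside it, to obtain $H_t$.

Every cut of a contracted graph is a cut of $H$. Hence these graphs are bridgeless and $d(X_t)$ is even. The number of odd-degree vertices decreases at each step, so we reach a graph $H_p$ with all degrees even.

We call the sets $X_t$ \emph{regions}. The region $X_{t'}$ is a \emph{child} of $X_t$ if $x_{t'}\in X_t$. Each region has at most one parent, and the parent has a larger index.

\medskip
\emph{Step 2: Trails in a region.}
Fix $X=X_t$ and let $Q$ be the set of vertices in $X$ that have odd degree in $H_{t-1}$. These are original vertices of $H$, and $|Q|$ is even and positive. We claim that the edges of $H_{t-1}$ with an end in $X$ can be partitioned into trails of two kinds:
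\begin{itemize}
\item \emph{entry trails}, which begin with an edge of $\delta(X)$, then stay in $X$, and end in $Q$;
\item \emph{inner trails}, which stay in $X$ and have both ends in $Q$.
\end{itemize}
We claim further that the inner trails, viewed as edges of a graph on $Q$, contain $3m$ edge-disjoint spanning trees $T_1,\dots,T_{3m}$.

Identify the vertices outside $X$, if there are any, to a vertex $z$. By minimality, every proper subset of $X$ that meets $Q$ has a cut of size at least $6m$. By Menger's theorem, any two vertices of $Q$ are joined by $6m$ edge-disjoint paths, and each is joined to $z$ by $d(X)$ edge-disjoint paths.

Split off the vertices of $X\setminus Q$ one at a time. The graph stays connected and bridgeless, and each new edge represents a trail. If an earlier step has created loops at the vertex being split, we splice their closed trails into any trail through that vertex. We end with a graph on $Q$ and $z$ that has the same numbers of edge-disjoint paths. Since $z$ has degree $d(X)$, it carries no loop. This gives the partition into trails.

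Now partition $Q$ into $r\ge2$ parts. At least $6m$ edges leave each part, and fewer than $6m$ edges in total go to $z$. So at least $(6mr-6m)/2=3m(r-1)$ edges join different parts, and the trees exist.

\medskip
\emph{Step 3: Choosing the knots.}
Given a region $X$, a set $F\subseteq\delta(X)$ of even size, and $s\in\{1,\dots,m\}$, we select some trails of $X$ and denote their union by $L_s(X,F)$.
\begin{itemize}
\item Case 1: $F=\delta(X)\ne\emptyset$. Select all trails of $X$.
\item Case 2: Otherwise, select the entry trails that begin in $F$ and the trails of $T_{3s-2}$ and $T_{3s-1}$. Then select a subset of $T_{3s}$ so that each vertex of $Q$ is an end of an odd number of selected trails. This is possible because $|Q|$ and $|F|$ are even.
\end{itemize}
In both cases, the vertices of $Q$ have odd degree in $L_s(X,F)$ and the other vertices of $X$ have even degree. The selected inner trails contain two disjoint spanning trees, so they form a connected bridgeless graph on $Q$.

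For a child $Y$ of $X$, the set $F_Y=L_s(X,F)\cap\delta(Y)$ has even size. We may therefore define recursively
\[
D_s(X,F)=L_s(X,F)\ \cup\bigcup_{Y:\,F_Y\ne\emptyset}D_s(Y,F_Y),
\]
where $Y$ ranges over the children of $X$. The same index $s$ is used throughout the recursion.

Suppose that sets $F_s\subseteq\delta(X)$ of even size are given for some indices $s$, that they are pairwise disjoint, and that they are either all empty or all nonempty. Then the sets $D_s(X,F_s)$ are pairwise disjoint. We prove this by induction on the index of $X$. If Case~1 applies to some $s$, there is no other index. Otherwise the sets $L_s(X,F_s)$ are disjoint, and so are their nonempty intersections with $\delta(Y)$ for each child $Y$. The induction hypothesis then applies to $Y$. The recursion into $Y$ adds only edges that have disappeared inside the contracted vertex of $Y$, so the assertion follows.

We now consider $X_p,X_{p-1},\dots,X_1$ in this order. Whenever a region $X$ has not been reached by an earlier recursion, we start a new one. The $m$ sets $D_s(X,\emptyset)$ are pairwise disjoint, so one of them avoids $e_0$ and has weight at most $W/(m-1)$. We \emph{choose} that set.

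In this way, each region $X$ is processed exactly once, with some $F$ and $s$. If $X$ has a parent, $F$ consists of the edges of $\delta(X)$ selected in the parent; otherwise $F$ is empty. Since $L_s(X,F)\cap\delta(X)=F$, whether an edge is selected is decided in the region whose contraction deletes it, and all later steps agree with that decision. In particular, the chosen sets are edge-disjoint and contain no edge of $H_p$.

\medskip
\emph{Step 4: Undoing the contractions.}
Call an edge \emph{free} if it belongs to no chosen set. We show for $t=p,\dots,0$ that the following hold in $H_t$, ignoring isolated vertices:
\begin{enumerate}
\item[(a)] the edges of each chosen set, if any are present, form a connected bridgeless graph;
\item[(b)] the free edges form a connected graph with all degrees even.
\end{enumerate}
Both statements hold in $H_p$. Suppose that they hold in $H_t$, and expand $x_t$ into $X=X_t$.

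Only the chosen set that processed $X$ changes. We obtain its new form by replacing $x_t$ with the connected bridgeless graph on $Q$ formed by the selected inner trails, or by starting with that graph if $F=\emptyset$. We then turn edges into trails by subdividing them and identifying vertices. These operations keep a graph connected and bridgeless, so (a) holds.

The degrees in $L_s(X,F)$ show that every vertex of $X$ has even free degree. In Case~1, the free edges are unchanged. In Case~2, the unselected trails include a spanning tree on $Q$, since $m\ge2$, and each of them has an end in $Q$. Thus the free edges inside $X$ form a connected graph that meets every edge of $\delta(X)\setminus F$. Either the latter set is nonempty, or $H_t$ is a single vertex. In both situations, (b) holds in $H_{t-1}$.

For $t=0$, statement (a) says that the chosen sets are knots, and (b) says that the free edges form a closed trail. This trail contains $e_0$. A knot started in a region $X$ meets the trail in the corresponding set $Q$, because Case~2 applies when $F=\emptyset$.
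\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=n^2+2$, so that $\tau(G)\ge3\cdot6m$. Lemma~\ref{lem:oneedge} gives a graph $H$ in which every odd cut has at least $6m$ edges. Let $e_0$ be the added edge if there is one, and any edge otherwise. Give each edge $e$ of $G$ the weight $\sum_i f_i(e)$, and give the added edge weight $0$. The total weight is $n$.

Apply Lemma~\ref{lem:knots}, and delete the added edge, if any, from the closed trail. The edges of $G$ are now partitioned into a trail and knots that meet it. Each knot is worth at most $n/(n^2+1)<1/n$ to every agent.

Lay out the cake as in Lemma~\ref{lem:unroll}, and take an envy-free division of the resulting interval into $n$ subintervals. Each subinterval is worth at least $1/n$ to its owner, so it is not contained in a knot. It is therefore connected in $G$.
\end{proof}

\subsection{Highly Connected Graphs}

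A $k$-edge-connected graph has $\tau(G)\ge2k$, so Theorem~\ref{thm:main} applies to it once $k\ge9n^2+18$. Conversely, replace each edge of the complete graph on four vertices by $M$ parallel edges, with $M$ odd. This graph is $3M$-edge-connected and has $\tau=6M$. By Theorem~\ref{thm:negative}, edge-connectivity $n/2-O(1)$ does not ensure proportionality. We now come close to this lower bound.

Call a connected spanning subgraph of $G$ a \emph{layer} if it has the same odd-degree vertices as $G$. Two disjoint spanning trees contain a layer: take the first tree and repair the parities within the second. Likewise, three disjoint spanning trees contain a bridgeless layer. The union of two edge-disjoint layers is a closed trail through every vertex.

\begin{proposition}
If $G$ is $(8n-4)$-edge-connected, there is a connected proportional allocation.
\end{proposition}

\begin{proof}
Take $2n-1$ edge-disjoint layers. The leftover edges have even degree at each vertex, so we may add them to one layer. Fix a vertex $v$. When $r$ agents remain, we keep the remaining cake in the form of a possibly empty trail ending at $v$, which may begin inside an edge, together with an odd number $q\ge2r-1$ of layers. Each remaining agent values this cake at least $r/n$.

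If $r=1$, the last agent takes everything, which is connected. Otherwise, while $q>2r-1$, append any two layers to the trail. Then append the two layers most valuable to some remaining agent. She now values the trail at least $\frac{2}{2r-1}\cdot\frac rn\ge\frac1n$. Give the shortest initial segment worth $1/n$ to some remaining agent to that agent. It is worth at most $1/n$ to the others, so the invariant holds for $r-1$.
\end{proof}

For envy-freeness, there may now be too few layers for one of them to be worth less than $1/n$ to everyone. Instead, we arrange the trail so that each agent's preferred layers are consecutive. An agent who is content with little then forces many cuts.

\begin{theorem}
\label{thm:connected}
Let $g=\lfloor\log_2n\rfloor+1$ and $k=4g^2+8g+1$. If $G$ is $(12nk+18)$-edge-connected, there is a connected envy-free allocation.
\end{theorem}

\begin{proof}
Take $2nk+3$ edge-disjoint bridgeless layers. In each of $k$ rounds, let every agent in turn pick the two available layers that she values most. Call such a pair a \emph{unit}, and let $x_{i,r}$ be agent $i$'s value for her unit from round $r$. Any unit picked after round $r$, and any unpicked layer, is worth at most $x_{i,r}$ to her.

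Let $K$ be an unpicked layer. The edges outside $K$ and outside all units have even degrees and include a layer, so they form a closed trail through every vertex. Starting at a fixed vertex, traverse the units of agent $1$ in the order they were picked, then those of agent $2$, and so on, and finally this closed trail. Append the knot $K$ as in Lemma~\ref{lem:unroll}. Take an envy-free division of the resulting interval, and let $u_i>0$ be agent $i$'s value for her piece. It suffices to show that no piece lies inside $K$.

Set $c_j=2j+1$, $r_0=k$, and $r_{j+1}=r_j-4(c_j+2)$. Then $r_g=1$. For $0\le j\le g$, let $N_j$ be the set of agents $i$ with $u_i\le c_jx_{i,r_j}$. We claim that $|N_{j+1}|\ge2|N_j|$ for $j<g$.

Let $i\in N_j$, and consider the subinterval formed by her units from rounds $r_{j+1}+1,\dots,r_j$. It has $4(c_j+2)$ units, each worth at least $u_i/c_j$ to her. Since she is not envious, no piece contains $c_j+1$ of these units. Hence a piece has positive length in at most $c_j+2=c_{j+1}$ of them. At least four pieces therefore overlap the subinterval, and at least two lie inside it.

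Each of these two pieces is contained in at most $c_{j+1}$ units picked after round $r_{j+1}$, so its owner belongs to $N_{j+1}$. Different agents of $N_j$ give disjoint subintervals and thus different owners. This proves the claim.

The owner of a piece inside $K$ would belong to $N_0$. We would then have $|N_g|\ge2^g>n$, which is impossible.
\end{proof}

\section{Arbitrary Graphs}
\label{sec:approx}

In this section, we bound the envy without any assumption on the graph.

\subsection{One Connected Piece}

Our protocol only ever refines its partition. It splits a piece when two agents both regard it as a \emph{favorite}, that is, a most valuable piece in the current partition.

\begin{theorem}
\label{thm:three}
For any graph, there is a connected allocation with envy ratio at most $3$ and additive envy at most $1/3$. The constant $1/3$ is optimal.
\end{theorem}

\begin{proof}
We maintain a partition into connected pieces held by distinct agents. Initially one agent holds the whole cake. While some agent $i$ has no piece, let her point to a favorite piece $P$, held by agent $j$.
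\begin{itemize}
\item Case 1: $P$ is not a favorite of $j$. Agent $i$ takes $P$, and $j$ is left without a piece.
\item Case 2: $P$ is a favorite of $j$. By extraction, $j$ divides $P$ into two connected pieces, each worth at least $f_j(P)/3$ to her. Agent $i$ takes the one she prefers, and $j$ keeps the other.
\end{itemize}
Case~1 leaves the partition unchanged and increases the number of agents holding a favorite. It therefore occurs at most $n$ times in a row. Case~2 occurs $n-1$ times, after which everyone has a piece.

Fix an agent and consider the step at which she obtained her final piece. Let $y$ be her value for a favorite piece just before this step. Pieces can only shrink afterwards. If the step was of Case~1, she has no envy. Otherwise she has value at least $y/3$. The other part of $P$ is worth at most $2y/3$ to her, and every other piece is worth at most $\min\{y,1-y\}$. Her envy ratio is thus at most $3$, and her additive envy is at most
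\[
\max\bigl\{y/3,\ \min\{y,1-y\}-y/3\bigr\}\le1/3 .
\]

For optimality, take two agents with the same uniform valuation on a star with three equal edges. One agent receives at most $1/3$ in any connected allocation \cite[Section 3.1]{BS}, so her additive envy is at least $1/3$.
\end{proof}

\subsection{Several Connected Pieces}

Even for two agents, envy ratio $1+\epsilon$ may require $\Omega(\log(1/\epsilon))$ connected pieces \cite[Section 4.3]{BS}. Thus no bounded number of pieces ensures exact envy-freeness on all graphs. Nevertheless, a bounded number brings us arbitrarily close.

\begin{theorem}
For any graph and $0<\epsilon\le1$, there is an allocation with envy ratio at most $1+\epsilon$ in which each agent receives $O(\min\{1/\epsilon^2,\log(n/\epsilon)\})$ connected pieces.
\end{theorem}

\begin{proof}
We first prove the bound that is independent of $n$. Let $\eta=\epsilon/10$ and $\lambda=\eta^2/2$. For an allocation in which all agents have positive value, let $k_i$ be the number of components of $A_i$, and put
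\[
\Phi=\sum_i\bigl(\ln f_i(A_i)-\lambda k_i\bigr).
\]
Such allocations exist by Theorem~\ref{thm:three}, and $\Phi\le0$. Choose one for which $\Phi$ is less than $\lambda/2$ below its supremum.

Suppose that $k_i\ge2$. The component that agent $i$ values least touches another agent's piece. Giving it to that agent raises $\Phi$ by at least $\lambda-1/(k_i-1)$. This is less than $\lambda/2$, so $k_i<1+400/\epsilon^2$.

Next, fix distinct agents $i,j$, and let $a=f_i/f_i(A_i)$ and $b=f_j/f_j(A_j)$. We must show that $a(A_j)\le1+\epsilon$. From each component of $A_j$, repeatedly extract a connected part with $b$-value in $[\eta/2,\eta]$, until the remaining part has $b$-value at most $\eta$. There are at most $2/\eta$ extractions. Link each extracted part to a later part of the same component that it touches. This gives a forest on the parts, with one tree for each component and at most $2/\eta$ links.

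Merge the parts into groups of $b$-value at most $\eta$ until no two groups can be merged. There are at most $2/\eta+1\le3/\eta$ groups. For a group $S$, let $\ell(S)$ count the links with exactly one end in $S$. Giving $S$ to agent $i$ raises the total number of components by at most $\ell(S)$. By the choice of the allocation,
\[
\ln(1+a(S))<-\ln(1-b(S))+\lambda\bigl(\ell(S)+\tfrac12\bigr)\le(1+2\eta)\,b(S)+\lambda\bigl(\ell(S)+\tfrac12\bigr).
\]
The right side is less than $3\eta\le\ln(1+4\eta)$. Hence $a(S)<4\eta$, and so $\ln(1+a(S))\ge(1-2\eta)a(S)$. Summing over the groups and using $\sum_S\ell(S)\le4/\eta$, we get
\[
(1-2\eta)\,a(A_j)<1+2\eta+\lambda\Bigl(\frac4\eta+\frac{3}{2\eta}\Bigr)<1+5\eta .
\]
As $\eta\le1/10$, it follows that $a(A_j)<1+10\eta=1+\epsilon$.

For the other bound, let $f=\sum_if_i$. Recursively divide each connected piece into two, each having between $1/3$ and $2/3$ of its $f$-value. At depth $D=O(\log(n/\epsilon))$, each leaf of this recursion has $f$-value at most $\epsilon/(6n)$. Lay the leaves end to end in their recursive order, arranging each internally in any way, and take an envy-free division of this interval. Move each cut to the start of the leaf containing it.

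Every piece changes in value by at most $\epsilon/(3n)$, and every agent had value at least $1/n$ for her own. The envy ratio is therefore at most $(1+\epsilon/3)/(1-\epsilon/3)\le1+\epsilon$. A sequence of consecutive leaves is a union of at most $2D$ pieces from the recursion, each of which is connected.
\end{proof}

\section{Chore Division}
\label{sec:chores}

In this section, $f_i$ measures cost, and envy ratio at most $\alpha$ means that $f_i(A_i)\le\alpha f_i(A_j)$ for all $i,j$. We show that the ratio in Theorem~\ref{thm:three} has no counterpart for chores.

\begin{proposition}
For every even $n$, there are costs on a star with three edges for which every connected allocation has envy ratio at least $\sqrt{n-1}$.
\end{proposition}

\begin{proof}
Call the edges $L,R,U$ and let $x=1/\sqrt{n-1}$. Before normalization, half of the agents have uniform costs $(0,x,1)$ on these edges, and the other half have $(x,0,1)$. Consider a connected allocation with finite envy ratio.
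\begin{itemize}
\item Case 1: Some piece has cost zero for one type, say the first. Then all $n/2$ agents of that type incur cost zero, so their pieces lie in $L$. One of these pieces costs at most $2x/n$ to the second type. The second type covers $U$, so one of its agents incurs at least $2/n$. The ratio is at least $1/x$.
\item Case 2: Every piece has positive cost for both types. The piece containing a segment at the leaf of $L$ must extend beyond $L$, so it contains all of $L$. The same holds for $R$. If these two pieces were different, both would contain a segment of $U$ at the center, which is impossible. So one agent holds $L\cup R$ and incurs at least $x$. The other pieces lie in $U$, and one costs at most $1/(n-1)$. The ratio is at least $x(n-1)$.
\end{itemize}
Both bounds equal $\sqrt{n-1}$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the parameter $\tau(G)$ determines, up to a quadratic gap, how many agents can always share a graphical cake in connected pieces without envy. On any graph, connected allocations with bounded envy exist, and a bounded number of pieces makes the envy as small as desired.

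The main remaining question is the exact threshold. For two agents, envy-freeness is guaranteed precisely when $\tau(G)\ge4$ \cite{BS}. We do not know whether $\tau(G)\ge n+2$ suffices in general, or even whether some linear bound does. It also remains to decide whether the envy ratio $3$ in Theorem~\ref{thm:three} can be lowered to $2$, and whether $O(\log(1/\epsilon))$ pieces per agent give ratio $1+\epsilon$ for every number of agents.

\begin{thebibliography}{99}
\small
\bibitem{ABKR} E.~R. Arunachaleswaran, S.~Barman, R.~Kumar, and N.~Rathi. Fair and efficient cake division with connected pieces. In \emph{WINE}, 2019.
\bibitem{BHS} X.~Bei, H.~Hummel, and W.~Suksompong. Ordinal maximin guarantees in graphical cake cutting. arXiv:2612.14111, 2026.
\bibitem{BS} X.~Bei and W.~Suksompong. Dividing a graphical cake. In \emph{AAAI}, 2021. Section numbers refer to arXiv:1910.14129.
\bibitem{Bilo} V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker. Almost envy-free allocations with connected bundles. In \emph{ITCS}, 2019.
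\bibitem{BCTZ} N.~Bousquet, F.~Connor, A.~Totschnig, and S.~Zeitoun. Fair division of graphs: beyond traceability. arXiv:2608.29902, 2026.
\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation} 7, 2019.
\bibitem{CS} C.~Chekuri and F.~B. Shepherd. Approximate integer decompositions for undirected network design problems. \emph{SIAM Journal on Discrete Mathematics} 23, 2009.
\bibitem{DEGHO} A.~Deligkas, E.~Eiben, R.~Ganian, T.~Hamm, and S.~Ordyniak. The complexity of envy-free graph cutting. In \emph{IJCAI}, 2022.
\bibitem{ESS} E.~Elkind, E.~Segal-Halevi, and W.~Suksompong. Graphical cake cutting via maximin share. In \emph{IJCAI}, 2021.
\bibitem{GH} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{Journal of the SIAM} 9, 1961.
\bibitem{IZ} A.~Igarashi and W.~S. Zwicker. Fair division of graphs and of tangled cakes. \emph{Mathematical Programming}, 2024. arXiv:2102.08560.
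\bibitem{Jaeger} F.~Jaeger. A note on sub-Eulerian graphs. \emph{Journal of Graph Theory} 3, 1979.
\bibitem{KP} P.~Knappe and M.~Pitz. Circuits through prescribed edges. \emph{Journal of Graph Theory} 93, 2020.
\bibitem{Lau} L.~C. Lau. Packing Steiner forests. In \emph{IPCO}, 2005.
\bibitem{Mader} W.~Mader. A reduction method for edge-connectivity in graphs. \emph{Annals of Discrete Mathematics} 3, 1978.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{Journal of the London Mathematical Society} 36, 1961.
\bibitem{Stromquist} W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly} 87, 1980.
\bibitem{Tutte} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{Journal of the London Mathematical Society} 36, 1961.
\bibitem{YS} S.~M. Yuen and W.~Suksompong. Approximate envy-freeness in graphical cake cutting. In \emph{IJCAI}, 2023. arXiv:2304.11659.
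\end{thebibliography}

\end{document}
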